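\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\fin}{f^{in}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Global solvability of continuous C-F equations]{An elementary proof of the global solvability of continuous coagulation--fragmentation equations with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Banasiak's theorem that the continuous coagulation--fragmentation equation has global classical solutions when the coagulation kernel is dominated by a sublinear power of the fragmentation rate, however fast that rate grows. The proof consists of one contraction argument, built on a scalar linear differential equation, and two moment inequalities. It needs no generation theorems, interpolation theory, induction over moments or approximation of the data. It also applies to a larger class of kernels and initial conditions, and shows that the solutions are analytic in time.
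\end{abstract}

\maketitle

\section{Introduction}

The kinetic description of particles that merge goes back to Smoluchowski \cite{Smo17}. An account of the models in which particles can also break, and of their applications, is given in \cite{BLL}. When the mass $x$ of a particle ranges over $\mathbb R_+=(0,\infty)$, the particle density $f$ is governed by
\begin{equation}\label{CF}
\p_t f=\mc Ff+\mc Cf,\qquad f(0)=\fin .
\end{equation}
Here $\mc Ff=-af+\mc Bf$ and $\mc Cf=\mc C(f,f)$, with
\begin{align*}
\mc Bf(x)&=\int_x^\infty a(y)b(x,y)f(y)\md y,\\
\mc C(f,g)(x)&=\frac12\int_0^x k(x-y,y)f(x-y)g(y)\md y-f(x)\int_0^\infty k(x,y)g(y)\md y .
\end{align*}
The fragmentation rate $a$, the daughter distribution $b$ and the coagulation kernel $k$ are nonnegative and measurable, $k$ is symmetric, and $b(x,y)=0$ for $x>y$. Writing
\[
n_p(y)=\int_0^y x^pb(x,y)\md x,\qquad N_p(y)=y^p-n_p(y),
\]
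we assume that, for some $b_0>0$, $l\ge0$ and $m_0>1$,
\begin{gather}
a\in L_{\infty,loc}([0,\infty)),\qquad n_1(y)=y,\qquad n_0(y)\le b_0(1+y^l),\label{frag1}\\
\liminf_{y\to\infty}\frac{N_{m_0}(y)}{y^{m_0}}>0.\label{frag2}
\end{gather}
Relations involving the coefficients are understood to hold almost everywhere.

We fix $m>\max\{1,l\}$, put $w(x)=1+x^m$, and work in $X=L_1(\mathbb R_+,w\md x)$, whose norm is denoted by $\|\cdot\|$ and whose positive cone by $X_+$. We also use the spaces
\[
D=\{f\in X:\ af\in X\},\qquad X^\alpha=\{f\in X:\ (1+a)^\alpha f\in X\},\quad 0<\alpha<1,
\]
with the norms $\|f\|_D=\|f\|+\|af\|$ and $\|f\|_{X^\alpha}=\|(1+a)^\alpha f\|$. Thus $D\hookrightarrow X^\alpha\hookrightarrow X$. A \emph{classical solution} on $[0,\tau)$ is a function
\[
f\in C([0,\tau),X)\cap C^1((0,\tau),X)\cap C((0,\tau),D)
\]
that satisfies \eqref{CF} in $X$.

There are two established routes to solutions of \eqref{CF}. The first uses truncation and weak compactness. In that setting it has long been known that strong fragmentation can absorb the growth of moments caused by coagulation, \cite{dC95,ELMP03}. The second, which began with \cite{AizBak}, perturbs the fragmentation semigroup. It was extended to unbounded kernels in \cite{BaLa12} by means of the analyticity of this semigroup; see \cite{BJS} for a discrete counterpart. Banasiak \cite[Theorem 5.1]{Ban} then removed all restrictions on the growth of $a$. His theorem states that if \eqref{frag1} and \eqref{frag2} hold and
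\begin{equation}\label{kpow}
k(x,y)\le K\big((1+a(x))^\alpha+(1+a(y))^\alpha\big)
\end{equation}
for some $K>0$ and $0<\alpha<1$, then for each nonnegative $\fin\in X^\alpha$ the unique nonnegative solution in the class
\begin{equation}\label{class}
C([0,\tau),X^\alpha)\cap C^1((0,\tau),X^\alpha)\cap C((0,\tau),D)
\end{equation}
exists with $\tau=\infty$. The proof in \cite{Ban} obtains analyticity from the Miyadera--Voigt and Arendt--Rhandi theorems and applies the local theory of \cite{BaLa12} in real interpolation spaces. For data with bounded support, it then estimates the integer moments by induction, next the zeroth moment, and finally the $X^\alpha$ norm by the Gronwall--Henry inequality. General data are treated by density. Later work on models with growth \cite{BaLa20}, size diffusion \cite{LaWa} or spatial diffusion \cite{Shi} also starts from a generation theorem and the smoothing properties of the resulting semigroup. In particular, \cite{LaWa} uses time-weighted spaces to admit less regular data, and gives a continuation criterion in the norm of the base space.

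The aim of this paper is to prove the theorem of \cite{Ban}, including the local existence, uniqueness and regularity on which it rests, by elementary means. The only consequence of \eqref{kpow} that we need is the following: \emph{for every $\ep>0$ there is $K_\ep\geq 0$ such that}
\begin{equation}\label{keps}
k(x,y)\le \ep\big(a(x)+a(y)\big)+K_\ep .
\end{equation}
It holds because $K(1+s)^\alpha-\ep s$ is bounded above for $s\geq0$. From now on we assume \eqref{frag1}, \eqref{frag2} and \eqref{keps}.

Two observations account for the simplification. First, the scalar equation $\p_tu+au=h$ gains a full factor $a$ in $L_1$, with constant one. Hence both $\mc B$ and $\mc C$ can be treated as perturbations in a single contraction argument, whose existence time depends only on $\|\fin\|$. Second, the weight $x\ln(1+x)$ bounds the total mass that undergoes fragmentation in a finite time. Once this is known, $\|f(t)\|$ satisfies a linear differential inequality, for every real $m>\max\{1,l\}$.

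The individual devices have precedents. The $L_1$ estimate is the computation behind the Miyadera--Voigt condition, \cite{Voi77}, and Lemma \ref{lemF} below is, in its first part, the inequality used to verify that condition in \cite[Theorem 2.2]{Ban}. Obtaining time regularity by rescaling time is Angenent's parameter trick, \cite{Ang}. Weights of the type $x\ln x$ were used to exclude gelation in \cite{CDF,Lau}, and the time-integrated dissipation of one moment is used to control another, the zeroth, in \cite{Ban}. No result of these papers is needed in what follows.

\section{Fragmentation and coagulation operators}

Throughout, $\varphi(x)=x\ln(1+x)$. Since $m>1$, both $x$ and $\varphi(x)$ are bounded by a multiple of $w(x)$.

\begin{lemma}\label{lemF}
There are $\theta\in(0,1)$ and $\delta,c>0$ such that
\begin{align}
\|\mc Bf\|&\le\theta\|af\|+c\|f\|, && f\in D,\label{B}\\
\int_0^\infty\varphi\,\mc Ff\md x&\le-\delta\int_0^\infty xaf\md x+c\int_0^\infty xf\md x, && 0\le f\in D.\label{Fphi}
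\end{align}
\end{lemma}

\begin{proof}
As $n_1(y)=y$, for $p>1$ we have
\[
\frac{N_p(y)}{y^p}=\int_0^y\Big(1-\Big(\frac xy\Big)^{p-1}\Big)\frac{x\,b(x,y)}{y}\md x .
\]
For $z\in[0,1]$, the number $1-z^{p-1}$ lies between $1-z$ and $(p-1)(1-z)$. So \eqref{frag2} holds with any $p>1$ in place of $m_0$. Using this for $p=m$ and $p=2$, together with $m>l$, we find $\theta\in(0,1)$, $\delta>0$ and $y_0\ge1$ such that
\[
n_0(y)+n_m(y)\le\theta w(y),\qquad N_2(y)\ge2\delta y^2,\qquad y\ge y_0 .
\]
On $(0,y_0)$ both $a$ and $n_0+n_m$ are bounded, so \eqref{B} follows from
\[
\|\mc Bf\|\le\int_0^\infty(n_0+n_m)a|f|\md y.
\]
Next, the inequality $\ln z\ge1-1/z$ gives
\[
\varphi(y)-\int_0^y\varphi(x)b(x,y)\md x=\int_0^yx\,b(x,y)\ln\frac{1+y}{1+x}\md x\ge\frac{N_2(y)}{1+y}.
\]
The right-hand side is nonnegative, and it is at least $\delta y$ for $y\ge y_0$. Multiplying by $a(y)f(y)$ and integrating, we obtain \eqref{Fphi} as soon as $c\geq\delta a$ on $(0,y_0)$.
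\end{proof}

\begin{lemma}\label{lemC}
For $\ep>0$ and $f,g\in D$,
\begin{equation}\label{C}
\|\mc C(f,g)\|\le2^m\big(\ep\|af\|\|g\|+\ep\|f\|\|ag\|+K_\ep\|f\|\|g\|\big).
\end{equation}
Moreover, if $0\le f\in D$, $\mu=\int_0^\infty xf\md x$, $J=\int_0^\infty xaf\md x$ and $c_m=m2^{m-1}$, then
\begin{align}
\int_0^\infty\varphi\,\mc Cf\md x&\le2\ep\mu J+K_\ep\mu^2,\label{Cphi}\\
\int_0^\infty w\,\mc Cf\md x&\le c_m\big(\ep J\|f\|+\ep\mu\|af\|+K_\ep\mu\|f\|\big).\label{Cw}
\end{align}
\end{lemma}

\begin{proof}
Since $w\ge1$ and $w(x+y)\le2^{m-1}w(x)w(y)$,
\[
\|\mc C(f,g)\|\le2^m\int_0^\infty\!\!\int_0^\infty k(x,y)w(x)w(y)|f(x)||g(y)|\md x\md y,
\]
and \eqref{keps} gives \eqref{C}. If $|\psi|$ is bounded by a multiple of $w$, the same estimate justifies the use of Fubini's theorem in
\begin{equation}\label{weak}
\int_0^\infty\psi\,\mc Cf\md x=\frac12\int_0^\infty\!\!\int_0^\infty\chi_\psi(x,y)k(x,y)f(x)f(y)\md x\md y,
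\end{equation}
where $\chi_\psi(x,y)=\psi(x+y)-\psi(x)-\psi(y)$. Now
\[
\chi_\varphi(x,y)=x\ln\Big(1+\frac y{1+x}\Big)+y\ln\Big(1+\frac x{1+y}\Big)\le2xy .
\]
For $x\le y$ we have $\chi_w(x,y)\le(x+y)^m-y^m\le mx(2y)^{m-1}\le c_mxw(y)$, so that
\[
\chi_w(x,y)\le c_m\big(xw(y)+yw(x)\big)
\]
for all $x,y$. Inserting these bounds and \eqref{keps} into \eqref{weak} yields \eqref{Cphi} and \eqref{Cw}.
\end{proof}

\section{Local solvability}

In this section functions may take complex values. For $T>0$ let $L_T=L_1((0,T),X)$, and let $E_T=C([0,T],X)\cap L_1((0,T),D)$, which is a Banach space under the norm
\[
\tn{u}_T=\max\Big\{\sup_{0\le t\le T}\|u(t)\|,\ \int_0^T\|au(t)\|\md t\Big\}.
\]
Given $\fin\in X$ and $h\in L_T$, put
\[
u^0(t)=e^{-ta}\fin,\qquad Sh(t)=\int_0^te^{-(t-s)a}h(s)\md s .
\]
For almost every $x$, the function $u=u^0+Sh$ is the unique absolutely continuous solution of the scalar problem $\p_tu+a(x)u=h$, $u(0,x)=\fin(x)$. It satisfies
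\[
|u(t,x)|+\int_0^ta(x)|u(s,x)|\md s\le|\fin(x)|+\int_0^t|h(s,x)|\md s ,
\]
because equality holds for nonnegative data, and $|u|$ is dominated by the solution with data $|\fin|$ and $|h|$. Integrating against $w$, we see that $au$ and $\p_tu$ belong to $L_T$. Hence $u\in E_T$ and
\begin{equation}\label{MR}
\tn{u^0}_T\le\|\fin\|,\qquad \tn{Sh}_T\le\|h\|_{L_T}.
\end{equation}
By Fubini's theorem and scalar uniqueness, $u^0+Sh$ is also the only $u\in E_T$ that satisfies $u(t)=\fin+\int_0^t(h-au)\md s$ in $X$ for all $t\in[0,T]$.

\begin{theorem}\label{thloc}
For every $M>0$ there is $T=T(M)>0$ such that, whenever $\fin\in X_+$ and $\|\fin\|\le M$:
\begin{enumerate}
\item problem \eqref{CF} has a nonnegative classical solution $f$ on $[0,T)$, and $f:(0,T)\to D$ is real analytic;
\item any classical solution $g$ of \eqref{CF} with $\tn{g}_t\le M$ for some $t<T$ coincides with $f$ on $[0,t]$;
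\item if $\fin\in X^\alpha$, $0<\alpha<1$, then $f(t)\to\fin$ in $X^\alpha$ as $t\to0^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. The contraction.} For $\sigma\in\mathbb C$ consider the problem $\p_tu=\sigma(\mc Fu+\mc Cu)$, $u(0)=\fin$. For $u\in E_T$, its time-integrated form is equivalent to
\begin{equation}\label{fix}
u=\Phi_\sigma(u):=u^0+SH_\sigma(u),\qquad H_\sigma(u)=(1-\sigma)au+\sigma(\mc Bu+\mc Cu).
\end{equation}
Fix $q\in(\theta,1)$ and let $R=2M/(1-q)$. Choose $r\in(0,1/2)$ and $\ep>0$, and then $T>0$, so small that
\[
r+(1+r)\big(\theta+cT+2^{m+1}R(2\ep+K_\ep T)\big)\le q .
\]
Let $|\sigma-1|\le r$ and $0<t\le T$. By \eqref{B}, \eqref{C} and $\mc Cu-\mc Cv=\mc C(u-v,u)+\mc C(v,u-v)$,
\begin{equation}\label{lip}
\|H_\sigma(u)-H_\sigma(v)\|_{L_t}\le q\tn{u-v}_t\qquad\text{if }\ \tn{u}_t,\ \tn{v}_t\le R .
\end{equation}
Since $H_\sigma(0)=0$, \eqref{MR} gives $\tn{\Phi_\sigma(u)}_t\le M+q\tn{u}_t\le R$ for such $u$. Thus $\Phi_\sigma$ is a $q$-contraction of the closed ball of radius $R$ in $E_t$. Let $u_\sigma$ be its fixed point for $t=T$, and put $f=u_1$. Then $\tn{u_\sigma}_T\le M/(1-q)=R/2$. Item 2 follows, as $g$ and $f$ restrict to fixed points of $\Phi_1$ in the ball of $E_t$.

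\emph{Step 2. Positivity.} Taking positive parts increases neither norms nor distances in $E_T$. Hence $v\mapsto\Phi_1(v^+)$ is a contraction of the set of real functions in the ball. For almost every $x$, its fixed point $v$ is absolutely continuous in $t$ and satisfies
\[
\p_tv=-av+\mc Bv^++\mc Cv^+,\qquad v(0,x)\ge0 .
\]
Where $v<0$, the loss term of $\mc Cv^+$ vanishes, and so $\p_tv\ge0$. Therefore $v$ cannot become negative. Thus $v=v^+$ is a fixed point of $\Phi_1$, that is, $f=v\ge0$.

\emph{Step 3. Regularity.} The iterates $\Phi_\sigma^n(0)$ are polynomials in $\sigma$ with coefficients in $E_T$, and they converge to $u_\sigma$ uniformly for $|\sigma-1|\le r$. By Weierstrass' theorem, $\sigma\mapsto u_\sigma\in E_T$ is holomorphic for $|\sigma-1|<r$. For real $\sigma\in(1-r,1]$, the function $s\mapsto f(\sigma s)$ solves \eqref{fix} and has norm at most $R/(2\sigma)\le R$, so it equals $u_\sigma$. Consequently, the primitive $U(t)=\int_0^tf(s)\md s\in D$ satisfies
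\begin{equation}\label{scale}
U(\sigma t)=\sigma\int_0^tu_\sigma(s)\md s,\qquad 1-r<\sigma\le1,\quad 0<t\le T .
\end{equation}
The right-hand side is a holomorphic $D$-valued function of $\sigma$. Hence $U$ is real analytic in $D$ on each interval $((1-r)t,t)$, and so on $(0,T)$. As $f$ is continuous in $X$, we have $f=U'$ at every point of $(0,T)$, and $f$ is real analytic in $D$ as well. In particular, $\mc Ff+\mc Cf$ is continuous in $X$ on $(0,T)$. The integrated equation can therefore be differentiated, which proves item 1.

\emph{Step 4. Continuity at $t=0$.} Let $\fin\in X^\alpha$. Since $1-e^{-ta}\le\min\{ta,(ta)^\alpha\}$, dominated convergence gives
\[
\eta(t):=\int_0^t\|u^0(s)\|_D\md s\le t\|\fin\|+\|(1-e^{-ta})\fin\|=o(t^\alpha),\qquad t\to0^+ .
\]
Below, the constants $c_i$ do not depend on $t\in(0,T)$ or on $\sigma$ in the disc $|\sigma-1|\le r$. By \eqref{B}, \eqref{C} and $\|u^0(s)\|\le M$, we have $\|H_\sigma(u^0)\|_{L_t}\le c_1\eta(t)$. So \eqref{MR}, \eqref{fix} and \eqref{lip} yield
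\[
\tn{u_\sigma-u^0}_t\le q\tn{u_\sigma-u^0}_t+c_1\eta(t),\qquad\text{whence}\qquad\tn{u_\sigma-u^0}_t\le c_2\eta(t).
\]
It follows that $\|f(t)-u^0(t)\|\le c_2\eta(t)$, and that the right-hand side of \eqref{scale} is bounded in $D$ by $c_3\eta(t)$ on the whole disc. Its derivative at $\sigma=1$ is $tf(t)$, so Cauchy's inequality gives $t\|f(t)\|_D\le c_3\eta(t)/r$. Also $t\|u^0(t)\|_D\le\eta(t)$, because $\|u^0(\cdot)\|_D$ is nonincreasing. By H\"older's inequality,
\[
\|f(t)-u^0(t)\|_{X^\alpha}\le\|f(t)-u^0(t)\|^{1-\alpha}\|f(t)-u^0(t)\|_D^{\alpha}\le c_4t^{-\alpha}\eta(t)\to0 .
\]
Finally, $u^0(t)\to\fin$ in $X^\alpha$ by dominated convergence, and item 3 follows.
\end{proof}

\section{Global solvability}

We can now prove the main result. It contains \cite[Theorem 5.1]{Ban}.

\begin{theorem}\label{thglob}
Let \eqref{frag1} and \eqref{frag2} hold, let $m>\max\{1,l\}$, and let $k$ satisfy \eqref{kpow} or, more generally, \eqref{keps}. Then, for every $\fin\in X_+$, problem \eqref{CF} has a nonnegative classical solution $f$ on $[0,\infty)$, and every nonnegative classical solution on an interval $[0,\tau)$ is a restriction of $f$. This solution conserves mass and is real analytic from $(0,\infty)$ into $D$. If $\fin\in X^\alpha$, $0<\alpha<1$, then $f$ belongs to the class \eqref{class} with $\tau=\infty$.
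\end{theorem}

\begin{proof}
\emph{Step 1. The a priori estimate.} Let $f$ be any nonnegative classical solution on $[0,\tau)$. Integration against $x$, $\varphi$ or $w$ is a bounded functional on $X$, so the corresponding moments of $f$ are continuous on $[0,\tau)$ and continuously differentiable on $(0,\tau)$. By $n_1(y)=y$ and \eqref{weak}, the mass $\mu=\int_0^\infty xf(t,x)\md x$ is constant. Put $J(t)=\int_0^\infty xa(x)f(t,x)\md x$, and fix $\ep>0$ such that
\[
2\ep\mu\le\frac\delta2,\qquad c_m\ep\mu\le\frac{1-\theta}2 .
\]
Adding \eqref{Fphi} to \eqref{Cphi}, and \eqref{B} to \eqref{Cw}, we obtain
\begin{align}
\frac{d}{dt}\int_0^\infty\varphi f\md x+\frac\delta2J&\le c\mu+K_\ep\mu^2,\label{first}\\
\frac{d}{dt}\|f\|+\frac{1-\theta}2\|af\|&\le\big(c+c_mK_\ep\mu+c_m\ep J\big)\|f\|.\label{second}
\end{align}
Since $\varphi\ge0$, \eqref{first} shows that
\[
\int_0^tJ(s)\md s\le\frac2\delta\Big(\int_0^\infty\varphi\fin\md x+(c\mu+K_\ep\mu^2)t\Big).
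\]
Gronwall's inequality applied to \eqref{second} then gives
\begin{equation}\label{apriori}
\|f(t)\|+\frac{1-\theta}2\int_0^t\|af(s)\|\md s\le\|\fin\|e^{\kappa(1+t)},\qquad0\le t<\tau,
\end{equation}
where $\kappa$ depends only on $\fin$, $m$ and the coefficients.

\emph{Step 2. Uniqueness.} Let $f$ and $g$ be nonnegative classical solutions on $[0,\tau)$ with the same initial value, and let $\tau'<\tau$. By \eqref{apriori}, there is $M>0$ such that $\tn{f}_{\tau'},\tn{g}_{\tau'}\le M$. Applying item 2 of Theorem \ref{thloc} on consecutive subintervals of length at most $T(M)/2$, we get $f=g$ on $[0,\tau']$.

\emph{Step 3. Continuation.} By Theorem \ref{thloc} and Step 2, there is a nonnegative classical solution $f$ on a maximal interval $[0,\tau)$. Let $t_1\in(0,\tau]$ be finite. By \eqref{apriori}, there is $M>0$ such that $\|f(t)\|\le M$ on $[0,t_1)$. Choose $t_0\in(0,t_1)$ with $t_1<t_0+T(M)$. Theorem \ref{thloc}, started from $f(t_0)$ at time $t_0$, provides a solution on $[t_0,t_0+T(M))$ that is real analytic in $D$ near $t_1$. By Step 2, it agrees with $f$ wherever both are defined. If $\tau$ were finite, the choice $t_1=\tau$ would contradict maximality. Hence $\tau=\infty$, and $f$ is real analytic in $D$ on $(0,\infty)$. The last assertion follows from $D\hookrightarrow X^\alpha$ and item 3 of Theorem \ref{thloc}.
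\end{proof}

\begin{remark}
Condition \eqref{keps} is strictly weaker than \eqref{kpow}. For unbounded $a$, the kernel
\[
k(x,y)=\frac{a(x)}{\ln(e+a(x))}+\frac{a(y)}{\ln(e+a(y))}
\]
satisfies \eqref{keps}, but does not satisfy \eqref{kpow} for any $\alpha<1$. On the other hand, the additive form of the bound is essential in \eqref{lip}. The two companion results of \cite{Ban}, namely local solvability and convergence of truncations under the product bound $k(x,y)\le K(1+a(x))^\alpha(1+a(y))^\alpha$, are not addressed here.
\end{remark}

\end{document}
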